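\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Mold}{\mathrm{Mold}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}

\begin{document}

\title[Smoothness of the moduli of subalgebras]{Obstructions and smoothness for the moduli of subalgebras of the full matrix ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16E40; Secondary 14D22, 16S50, 16S80.}
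\keywords{Hochschild cohomology, Obstruction, Matrix ring, Moduli of molds}

\begin{abstract}
Let $\Mold_{n,d}$ be the scheme over $\Z$ which parametrizes $d$-dimensional subalgebras of $\M_n$. Nakamoto and Torii proved that it is smooth at $A$ when $H^2(A,\M_n/A)=0$. We replace this group by a subspace $\Ob(A)$, defined by traces and torus weights, and prove that $\Mold_{n,d}$ is smooth if and only if $\Ob(A)=0$ at every point. We also determine all pairs $(n,d)$ for which this happens. For every other pair, two irreducible components meet in each geometric fiber. Finally, we show that smoothness at a single point is not determined by the abstract algebra $A$ and the dimensions of its cohomology groups.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{mold} of degree $n$ and rank $d$ on a scheme $X$ is a unital subalgebra of $\M_n(\mathcal O_X)$ which is locally a direct summand of rank $d$. Molds are parametrized by a closed subscheme $\Mold_{n,d}$ of a Grassmann scheme over $\Z$ \cite{N}. Let $k$ be an algebraically closed field of any characteristic. For a $d$-dimensional subalgebra $A\subseteq\M_n(k)$, we write
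\[
H^i(A)=H^i(A,\M_n(k)/A),\qquad h^i(A)=\dim_kH^i(A).
\]

Nakamoto and Torii \cite[Theorem 1.2]{NT} proved that $\Mold_{n,d}$ is smooth over $\Z$ at $A$ if $H^2(A)=0$. They also noted that this condition is not necessary. In this article we introduce subspaces
\[
\Ob(A)\subseteq K(A)\subseteq H^2(A).
\]
Here $K(A)$ is the common kernel of certain trace maps (Definition~\ref{def:K}), and $\Ob(A)$ is a sum of weight spaces of $K(A)$ (Definition~\ref{def:Ob}). They give a stronger criterion:

\begin{theorem}[Theorems~\ref{th:K} and \ref{th:Ob}]\label{main1}
If $K(A)=0$, then $\Mold_{n,d}$ is smooth over $\Z$ at $A$. If $\Ob(A)=0$, then $\Mold_{n,d}\otimes k$ is smooth at $A$.
\end{theorem}

Our main result says that this criterion detects every smooth $\Mold_{n,d}$, and lists these schemes. We call a pair $(m,t)$ of non-negative integers a \emph{remainder} of $(n,d)$ if there is a partition $n-m=n_1+\dots+n_q$, possibly empty, such that
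\begin{equation}\label{eq:rem}
d=\binom{n+1}{2}+\sum_{i=1}^q\binom{n_i}{2}-t .
\end{equation}

\begin{theorem}[Theorem~\ref{th:class}]\label{main2}
For all $n,d\ge1$ and every algebraically closed field $k$, the following conditions are equivalent.
\begin{enumerate}
\item $\Mold_{n,d}$ is smooth over $\Z$.
\item $\Ob(A)=0$ for every $d$-dimensional subalgebra $A\subseteq\M_n(k)$.
\item The irreducible components of $\Mold_{n,d}\otimes k$ are pairwise disjoint.
\item $(n,d)$ has no remainder $(m,t)\ne(3,4)$ with $3\le t\le\binom{m+1}{2}-2$.
\end{enumerate}
\end{theorem}

\noindent For example, if $n\ge3$, the largest $d$ for which $\Mold_{n,d}$ is singular is $n^2-3n+3$. We also determine when $\Mold_{n,d}$ is non-empty, and when $H^2$ vanishes at all of its points (Corollary~\ref{cor:class}).

It is natural to ask for a converse of Theorem~\ref{main1} at a single point. We obtain one in two cases:

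\begin{theorem}[Proposition~\ref{prop:mono} and Corollary~\ref{cor:three}]
Suppose that $A$ is generated by one matrix, or that $n\le3$. Then $\Mold_{n,d}$ is smooth over $\Z$ at $A$ if and only if $K(A)=0$.
\end{theorem}

\noindent In general the pointwise converse is false, and no other condition on the dimensions of these spaces can replace it:

\begin{theorem}[Section~\ref{sec:point}]\label{main4}
There are $35$-dimensional subalgebras $A,A'\subset\M_{13}(k)$, isomorphic as algebras, such that $\Mold_{13,35}\otimes k$ is smooth at $A$ and singular at $A'$. Both have $h^1=3$, $h^2=1$, $h^i=0$ for $i\ne1,2$, and $\Ob=K=H^2$.
\end{theorem}

The cohomological study of rigid subalgebras goes back to Richardson \cite{R}. The schemes $\Mold_{2,d}$ and the components formed by parabolic subalgebras are described in \cite{N}. Degree $3$ is studied in \cite{NT3,NT}, and we claim no novelty for the geometry of $\Mold_{n,d}$ with $n\le 3$. The later paper \cite{INT} calculates $H^*(A)$ for the algebra of triangular matrices with constant diagonal. We know of no earlier classification for general $n$. Analogous classifications exist for based commutative algebras \cite{Po}, Hilbert schemes \cite{SS} and Quot schemes \cite{SSS}. Three general ideas are borrowed. Traces annihilate obstructions in the theory of semiregularity \cite{BF}, gradings constrain deformation spaces as in \cite{Pi}, and incidence schemes provide singular moduli spaces as in the work of Mn\"ev and Vakil \cite{V}.

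The paper is organized as follows. Section 2 collects facts on Hochschild cohomology. In Section 3, we define $K(A)$ and $\Ob(A)$ and prove Theorem~\ref{main1}. In Section 4, we calculate these spaces for algebras with one generator and for algebras of defect at most two. In Section 5, we prove the classification and discuss the pointwise converse. Section 6 tabulates the results for $n\le8$.

We denote matrix units by $E_{ij}$ and linear spans by $\langle\ \rangle$. The algebras of upper triangular, diagonal and scalar matrices are $\B_n$, $\mathrm D_n$ and $\mathrm C_n$. The radical of $\B_n$ is $\mathfrak n_n$, and $\mathrm N_n=\mathrm C_n\oplus\mathfrak n_n$. For subalgebras of $\M_3$ we keep the names of \cite{NT}. In particular,
\begin{align*}
\mathrm S_1&=\langle I_3,E_{12}\rangle,& \mathrm S_5&=\langle I_3,E_{13},E_{23}\rangle,\\
\mathrm S_6&=\langle I_3,E_{33},E_{12},E_{13}\rangle,& \mathrm S_9&=\langle I_3,E_{11},E_{13},E_{23}\rangle.
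\end{align*}

\section{Preliminaries on Hochschild cohomology}

Put $V=k^n$ and $N=\M_n(k)/A$. By \cite[\S3.2]{NT}, the tangent space of $\Mold_{n,d}\otimes k$ at $A$ is the space $Z^1$ of derivations $A\to N$, and
\begin{equation}\label{eq:tangent}
\dim Z^1=h^1(A)-h^0(A)+n^2-d.
\end{equation}
If $H^1(A)=0$, then the conjugacy class of $A$ is open \cite[Theorem 1.3]{NT}, so its closure is an irreducible component.

Let $E\subseteq A$ be a separable subalgebra. Then $H^*(A)$ is computed by the relative complex $\Hom_{E^e}(A^{\otimes_E*},N)$ \cite{GS}. For $A'\subseteq\M_a$ and $A''\subseteq\M_b$, put
\[
A'*A''=\begin{pmatrix}A'&\M_{a,b}\\0&A''\end{pmatrix}\subseteq\M_{a+b}.
\]

\begin{lemma}[cf.\ {\cite[\S4]{NT}}]\label{lem:sum}
If $A\supseteq\mathrm D_n$, then $H^*(A)=0$. For any $A'$ and $A''$, restriction gives $H^*(A'*A'')\cong H^*(A')\oplus H^*(A'')$.
\end{lemma}

\begin{proof}
In the first case take $E=\mathrm D_n$. A relative cochain sends $E_{a_0a_1}\otimes\dots\otimes E_{a_{i-1}a_i}$ to a multiple of $E_{a_0a_i}$, which is zero in $N$. In the second case let $E$ be spanned by the units of the two blocks. The lower left block of every tensor power of $A'*A''$ is zero, and so is the upper right block of $N$. Thus the relative complex is the sum of the complexes of $A'$ and $A''$.
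\end{proof}

Suppose that $A=kQ/\mathcal I$ for a finite quiver $Q$, and let $E$ be spanned by the vertices. The standard exact sequence \cite{BK}
\[
0\to\mathcal I/\mathcal I^2\to A\otimes_EkQ_1\otimes_EA\to A\otimes_EA\to A\to0
\]
shows that $H^0(A)$, $H^1(A)$ and $H^2(A)$ are the cohomology groups of
\begin{equation}\label{eq:quiver}
0\to N^E\longrightarrow\Hom_{E^e}(kQ_1,N)\stackrel{\delta}{\longrightarrow}\Hom_{(kQ)^e}(\mathcal I,N)\to0 .
\end{equation}
Here $\delta\theta$ is the restriction to $\mathcal I$ of the derivation extending $\theta$. A bimodule map $\phi:\mathcal I\to N$ corresponds to the cocycle $\phi(\sigma(a)\sigma(b)-\sigma(ab))$, where $\sigma:A\to kQ$ is a section of $E$-bimodules. Note that $h^1-h^0=\dim\ker\delta-\dim N^E$.

For arbitrary $A$, choose orthogonal primitive idempotents $e_1,\dots,e_g$ such that the $Ae_i$ represent the indecomposable projective modules without repetition. Put $e=\sum e_i$ and $A_0=eAe\subseteq\End(eV)$. This basic algebra is determined up to conjugacy. If $m_i$ is the dimension of the $i$-th simple module, a choice of matrix units in $A$ gives
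\begin{equation}\label{eq:morita}
V=\bigoplus_ie_iV\otimes k^{m_i},\qquad A=\bigoplus_{i,j}e_iA_0e_j\otimes\M_{m_i,m_j}.
\end{equation}
Put $s=\dim eV$. Choose a basis of $eV$ which is adapted to a composition series and consists of vectors in the spaces $e_iV$. Then
\[
A_0=E\oplus J\subseteq\B_s,\qquad E=\langle e_1,\dots,e_g\rangle\subseteq\mathrm D_s,\qquad J\subseteq\mathfrak n_s .
\]
For $1\le a,b\le s$, write $a\sim b$ if the $a$-th and $b$-th basis vectors lie in the same $e_iV$. The equivalence classes will be called \emph{classes}. An index is \emph{single} if it is alone in its class.

\begin{definition}
The \emph{defect} of $A$ is
\[
\df(A)=\dim\B_s/A_0=(s-g)+\dim\mathfrak n_s/J .
\]
\end{definition}

\section{Applications of traces and weights to the moduli of molds}

\subsection{Traces of obstructions}

Let $c:A\otimes A\to N$ be a cocycle, and lift it to a linear map $\hat c:A\otimes A\to\M_n(k)$. The coboundary
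\[
\omega(a,y,b)=a\hat c(y,b)-\hat c(ay,b)+\hat c(a,yb)-\hat c(a,y)b
\]
has values in $A$. For $a,b\in A$ and $r\ge0$, put
\[
\tau_r(c;a,b)=\tr\bigl(A\to A,\ y\mapsto a^r\omega(a,y,b)\bigr).
\]

\begin{lemma}\label{lem:tau}
The number $\tau_r(c;a,b)$ depends only on $[\omega]\in H^3(A,A)$, and hence only on $[c]\in H^2(A)$.
\end{lemma}

\begin{proof}
Let $L_a$ and $R_b$ be the left and right multiplications on $A$. If $\omega$ is the coboundary of $\psi:A\otimes A\to A$, then
\[
\omega(a,-,b)=[L_a,\psi(-,b)]+[\psi(a,-),R_b].
\]
Since $L_a^r$ commutes with $L_a$ and $R_b$, its product with either commutator has trace zero.
\end{proof}

\begin{definition}\label{def:K}
Let $K(A)\subseteq H^2(A)$ be the common kernel of the linear forms $\tau_r(-;a,b)$ for all $r\ge0$ and $a,b\in A$.
\end{definition}

Let $\widetilde R\to R$ be a surjection of Artin local rings with residue field $k$, whose kernel $I$ is killed by the maximal ideal. Let $\mathcal A$ be a mold over $R$ reducing to $A$. Lift $\mathcal A$ to a direct summand $U\subseteq\M_n(\widetilde R)$, and choose a projection $\pi$ onto $U$. For $a,b\in U$, put
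\[
\mu(a,b)=\pi(ab),\qquad \hat c(a,b)=\mu(a,b)-ab\in\M_n(k)\otimes_kI .
\]
The value $\hat c(a,b)$ depends only on the images of $a$ and $b$ in $A$. By \cite[\S3.3]{NT}, $\hat c$ defines an \emph{obstruction} $[c]\in H^2(A)\otimes I$. It is independent of the choices, and it vanishes if and only if $\mathcal A$ lifts to a mold over $\widetilde R$.

\begin{theorem}\label{th:K}
Every obstruction lies in $K(A)\otimes I$. If $K(A)=0$, then $\Mold_{n,d}$ is smooth over $\Z$ at $A$.
\end{theorem}

\begin{proof}
Let $a,y,b\in U$. To evaluate $\omega$ on their reductions, we may use $\mu(a,y)$ and $\mu(y,b)$ as lifts of the products. All terms containing an ordinary matrix product cancel, and we get
\[
\omega(a,y,b)=\mu(a,\mu(y,b))-\mu(\mu(a,y),b)=[X,Y](y),
\]
where $X=\mu(a,-)$ and $Y=\mu(-,b)$ are endomorphisms of the free $\widetilde R$-module $U$. Therefore $\tau_r(c;a,b)\in I$ equals $\tr(X^r[X,Y])=0$.

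If $K(A)=0$, every $\mathcal A$ lifts. Let $W$ be $k$ in characteristic zero and the Witt ring of $k$ otherwise. By the infinitesimal criterion, $\Mold_{n,d}\otimes W$ is smooth over $W$ at $A$. Smoothness descends along the flat map $\Z\to W$.
\end{proof}

\subsection{Weights of obstructions}

A torus $T\subseteq\GL_n(k)$ normalizing $A$ acts on $H^*(A)$ and preserves $K(A)$.

\begin{definition}\label{def:Ob}
Let $\Gamma$ be the set of sums $\chi_1+\dots+\chi_j$, where $j\ge2$ and the $\chi_i$ are weights of $T$ on $H^1(A)$, not necessarily distinct. Put
\[
\Ob_T(A)=\bigoplus_{\chi\in\Gamma}K(A)_\chi .
\]
We write $\Ob(A)$ when $T$ is a maximal torus of the normalizer of $A$.
\end{definition}

Enlarging $T$ can only decrease $\Ob_T(A)$, and maximal tori are conjugate. Thus $\Ob(A)=0$ if and only if $\Ob_T(A)=0$ for some $T$.

\begin{theorem}\label{th:Ob}
If $\Ob(A)=0$, then $\Mold_{n,d}\otimes k$ is smooth at $A$.
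\end{theorem}

\begin{proof}
A $T$-stable complement of $A$ identifies a neighborhood of $A$ in the Grassmannian with the representation $\Hom_k(A,N)$. Decompose it $T$-equivariantly as $B^1\oplus H\oplus H'$, where $B^1$ is the space of coboundaries and $B^1\oplus H=Z^1$. Let $Y$ be the intersection of $\Mold_{n,d}\otimes k$ with $H\oplus H'$. The action map from $\GL_n\times(H\oplus H')$ to the Grassmannian has surjective differential at $(1,0)$, so it is smooth there. By base change, $\GL_n\times Y\to\Mold_{n,d}\otimes k$ is smooth at $(1,0)$. It is thus enough to show that $Y$ is smooth at $0$.

The tangent space of $Y$ at $0$ is $H\cong H^1(A)$. Let $R_j$ be the quotient of $\Sym H^*$ by the terms of degree greater than $j$. The projection $Y\to H$ gives equivariant surjections
\[
f_j:R_j\to\mathcal O_{Y,0}/\mathfrak m^{j+1},
\]
and $f_1$ is bijective. Suppose that $j\ge2$ and that $f_{j-1}$ is bijective. We obtain a $T$-equivariant mold over $R_{j-1}$. By naturality and Theorem~\ref{th:K}, its obstruction is a $T$-invariant element of $K(A)\otimes\Sym^jH^*$. Such an element lies in $\Ob(A)\otimes\Sym^jH^*=0$.

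Hence the mold lifts to $R_j$. A lift can be translated by any element of $Z^1\otimes\Sym^jH^*$. So we may make its $B^1$-coordinate zero and its $H$-coordinate tautological. This $R_j$-point of $Y$ gives a left inverse of $f_j$. By induction all $f_j$ are bijective, and $Y$ is smooth at $0$.
\end{proof}

\begin{corollary}\label{cor:Z}
Let $\mathbf A$ be a mold over $\Z$. Suppose that $\Ob(\mathbf A\otimes\mathbb C)=0$ and that $(h^1-h^0)(\mathbf A\otimes k)$ is independent of $k$. Then $\Mold_{n,d}$ is smooth over $\Z$ along the section $\mathbf A$.
\end{corollary}

\begin{proof}
By \eqref{eq:tangent}, the relative tangent spaces along the section have a constant dimension $r$. The generic fiber is smooth of dimension $r$ at the section. So the local ring at the point above a prime $p$ has dimension at least $r+1$. Its completion is a quotient of $\Z_p[[t_1,\dots,t_r]]$, and must equal this ring.
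\end{proof}

\subsection{Reduction to a corner}

\begin{lemma}\label{lem:corner}
Let $e\in A$ be an idempotent such that one of the following holds.
\begin{enumerate}
\item $eAe$ is the basic algebra $A_0$.
\item $A=P*eAe*P'$, where $P$ and $P'$ contain all diagonal matrices. Either of them may be absent.
\end{enumerate}
Then $H^*(A)\cong H^*(eAe)$, and $\Ob(eAe)=0$ implies $\Ob(A)=0$.
\end{lemma}

\begin{proof}
Restriction is an isomorphism by Morita invariance in case (1), and by Lemma~\ref{lem:sum} in case (2). Choose $c$ and $\hat c$ relative to the separable algebra $\langle e,1-e\rangle$. For $a,b\in eAe$ we then have $\omega(a,y,b)=\omega(a,eye,b)\in eAe$. So $\tau_r(c;a,b)$ can be computed on $eAe$, and restriction embeds $K(A)$ in $K(eAe)$.

It remains to extend a torus $T$ normalizing $eAe$ to one which normalizes $A$ and commutes with $e$. In case (2), let $T$ act trivially on $(1-e)V$. In case (1), $T$ acts trivially on $A_0/J\cong k^g$, so $A_0^T$ surjects onto $k^g$. We may therefore choose the $e_i$ in $A_0^T$, and extend the action by \eqref{eq:morita}.
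\end{proof}

\section{How to calculate the obstruction spaces}

\subsection{The case $A=k[X]$}

\begin{proposition}\label{prop:mono}
For $A=k[X]\subseteq\M_n(k)$, the following conditions are equivalent.
\begin{enumerate}
\item $K(A)=0$.
\item $\Mold_{n,d}$ is smooth over $\Z$ at $A$.
\item $A$ lies on only one irreducible component of $\Mold_{n,d}\otimes k$.
\item For each eigenvalue of $X$, at most one of its Jordan blocks is smaller than the largest one.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $d\ge2$. The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) follow from Theorem~\ref{th:K}.

Assume (4). Let $f$ be the minimal polynomial of $X$, and define $\Delta$ by $f(X+\epsilon Y)=\epsilon\Delta(Y)$, where $\epsilon^2=0$. By \eqref{eq:quiver},
\[
H^2(A)=\{\phi\in\M_n\mid[X,\phi]\in A\}/(A+\Delta(\M_n)).
\]
Represent elements of $A$ by polynomials of degree less than $d$, and let $\ell(y)$ be the coefficient of $X^{d-1}$ in $y$. The class of $\phi$ is given by $\hat c(a,b)=u(X)\phi$, where $u$ is the quotient of $ab$ on division by $f$. In particular $\hat c(X,y)=\hat c(y,X)=\ell(y)\phi$. Hence
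\[
\omega(X,y,X)=\ell(y)[X,\phi],\qquad\tau_r(c;X,X)=\ell(X^r[X,\phi]).
\]
The form $\ell(ab)$ on $A$ is non-degenerate. So a class in $K(A)$ has $\phi\in\End_A(V)$.

By (4), $V=P\oplus V'$ with $P$ projective and $V'$ cyclic. The space $\Delta(\M_n)$ is a two-sided ideal of $\End_A(V)$. It contains the projection onto $P$, because $H^2(A,\End_kP)=\mathrm{Ext}^2_A(P,P)=0$. Also $A\to\End_A(V')$ is surjective. Thus $\End_A(V)=A+\Delta(\M_n)$, which proves (1).

Now suppose that (4) fails. Some eigenvalue has two blocks of sizes $a\le b<m$, where $m$ is its largest block size. Choose distinct $\zeta_1,\zeta_2,\ldots\in k$. Define $X(z)$ by adding $z\,\mathrm{diag}(\zeta_1,\dots,\zeta_j)$ to each Jordan block of size $j$, for all eigenvalues. Define $X'(z)$ in the same way, but replace $\zeta_a$ by $\zeta_m$ in the chosen block of size $a$.

Both matrices satisfy the same monic polynomial of degree $d$ over $k[z]$. So near $z=0$ they generate two families of molds through $A$. For general $z$ these algebras are isomorphic to $k^d$, and have $H^1=0$. The eigenvalue multiplicities of $X'(z)$ arise from those of $X(z)$ by replacing two numbers $\nu\ge\nu'+2$ by $\nu-1$ and $\nu'+1$. This lowers their sum of squares, so the two algebras are not conjugate. The closures of their conjugacy classes are distinct components through $A$, and (3) fails.
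\end{proof}

In particular $K(\mathrm S_1)=0$. Also $K(A)=0$ for the algebra $\mathrm J_n$ generated by a single Jordan block, which is the example of a smooth point with $H^2\ne0$ in \cite{NT}.

\subsection{The case $J=\mathfrak n_s$}

In this subsection $A=E\oplus\mathfrak n_s$ and $1\le s-g\le2$. Thus the non-single indices form one pair, one triple, or two pairs.

Put $x_i=E_{i,i+1}$. For $1\le i,j<s$, write
\[
i\to j\quad\text{if}\quad i+1\sim j\ \text{ and }\ i+1\ne j .
\]
The quiver of $A$ has the classes as vertices and the $x_i$ as arrows. The ideal $\mathcal I$ is generated by the paths $x_ix_j$ with $i\to j$.

For a bimodule map $\phi:\mathcal I\to N$, represent $\phi(x_ix_j)$ by a lower triangular matrix $\phi_{ij}=(\phi_{ij}^{ab})$ supported on $a\sim i$, $b\sim j+1$. Its diagonal is determined modulo $E$. We have
\begin{equation}\label{eq:cocycle}
x_i\phi_{jl}\equiv\phi_{ij}x_l\pmod A\qquad(i\to j\to l).
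\end{equation}

\begin{lemma}\label{lem:trace}
If $h\sim h+1$, $l\sim l+1$ and $h\to l$, then
\[
\tau_0(\phi;x_h,x_l)=\phi_{hl}^{h+1,h+1}-\phi_{hl}^{ll},\qquad\tau_1(\phi;x_h,x_h)=-\phi_{hh}^{h+1,h}.
\]
\end{lemma}

\begin{proof}
Use the basis of $A$ consisting of non-zero paths. We may take $\hat c(px_i,x_jq)=p\phi_{ij}q$ for $i\to j$, and $\hat c=0$ on all other pairs of basis elements. Then $\omega(x_h,y,x_l)=0$ for $y\in E$. For a path $y$ of length at least two,
\[
x_h\hat c(y,x_l)=\hat c(x_hy,x_l),\qquad\hat c(x_h,yx_l)=\hat c(x_h,y)x_l,
\]
so again $\omega(x_h,y,x_l)=0$. Finally, $\omega(x_h,x_i,x_l)$ is $x_h\phi_{il}-\phi_{hi}x_l$ if $h\to i\to l$, and is zero otherwise. Therefore
\[
\tau_r(\phi;x_h,x_l)=\sum_{i:\,h\to i\to l}\bigl(x_h^r(x_h\phi_{il}-\phi_{hi}x_l)\bigr)_{i,i+1}.
\]
For $r=0$, the first term contributes only at $i=h$, and the second only at $i=l$. For $r=1$ and $l=h$, only $-x_h\phi_{hh}x_h$ contributes.
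\end{proof}

Let $T$ be the diagonal torus, and let $\alpha_i$ be the weight of $E_{i+1,i}$. The $\alpha_i$ are linearly independent, and \eqref{eq:quiver} is $T$-equivariant. We call $(i,j)$ \emph{nested} if $i\ne j$ and $i\to j\to i$. In this case $|i-j|\ge2$, so $\{i,j+1\}$ and $\{i+1,j\}$ are two different classes.

\begin{lemma}\label{lem:H1}
The number $h^1(A)-h^0(A)$ is independent of $k$. Every weight of $H^1(A)$ has one of the forms
\[
\alpha_i,\ 2\alpha_i\ \ (i\sim i+1),\qquad\alpha_i+\alpha_{i+1}\ \ (i\sim i+2),\qquad\alpha_i+\alpha_j\ \ ((i,j)\text{ nested}).
\]
\end{lemma}

\begin{proof}
A cochain in \eqref{eq:quiver} can send $x_i$ to a non-zero diagonal matrix only if $i\sim i+1$. Such cochains are cocycles of weight $\alpha_i$. A complement has the basis
\[
\theta_j^{ab}:x_j\mapsto E_{ab}\qquad(a>b,\ a\sim j,\ b\sim j+1).
\]
Let $[i,j;Y]$ be the function on the generators of $\mathcal I$ with value $Y$ at $x_ix_j$ and zero elsewhere. Then
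\begin{equation}\label{eq:delta}
\delta\theta_j^{ab}=[a-1,j;E_{a-1,b}]+[j,b;E_{a,b+1}],
\end{equation}
where the first term is omitted if $a=j$, and the second if $b=j+1$. There are three types.

(i) Both terms are present and $a-b\ge2$. Then the first term occurs in the image of no other basis element. So $\theta_j^{ab}$ occurs in no cocycle.

(ii) One term is omitted. These elements come in pairs $\theta_v^{u,v+1}$, $\theta_{u-1}^{u-1,v}$, where $u\sim v$ and $u-v\ge2$. Their difference is, up to sign, the coboundary of $E_{uv}$. Both have image $[u-1,v;E_{u-1,v+1}]$. This is zero exactly when $u=v+2$ and $v+1$ is single.

(iii) Both terms are present and $a=b+1$. These are the $\theta_j^{i+1,i}$ with $i\to j\to i$. The image is $[i,j;E_{ii}]+[j,i;E_{i+1,i+1}]$. For $i=j$, it is zero exactly when $\{i,i+1\}$ is a class. For $(i,j)$ nested, it is non-zero and is the negative of the image of $\theta_i^{j+1,j}$.

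Apart from the coincidences just listed, the non-zero images in (ii) and (iii) are linearly independent. Indeed, those with off-diagonal values are supported on different generators, and the same holds for those with diagonal values. This describes $\ker\delta$ independently of $k$, and gives the stated weights.
\end{proof}

\begin{proposition}\label{prop:full}
We have $\Ob(A)=0$. If the non-single indices form only one class, then $K(A)=0$.
\end{proposition}

\begin{proof}
Let $\phi$ be homogeneous and represent a class in $K(A)$. If there are two pairs, assume also that its weight lies in $\Gamma$. We show that $\phi$ is a coboundary.

Subtracting multiples of the $\delta\theta_i^{aj}$, we may assume that
\begin{equation}\label{eq:normal}
\phi_{ij}^{a,j+1}=0\qquad(i\to j,\ a>j+1).
\end{equation}
The other term $[a-1,i;E_{a-1,j}]$ in \eqref{eq:delta} does not affect these conditions, because $j\ne i+1$.

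First we show that all $\phi_{ij}$ are diagonal. Suppose that $\phi_{ij}^{ab}\ne0$ with $a>b$. Then $b\ne j+1$, so $i\to j\to b$. If $a\ge b+2$, consider the $(a,b+1)$-entry of \eqref{eq:cocycle} with $l=b$. On the right it is $\phi_{ij}^{ab}$. On the left it is zero if $a\ne i$, and is $\phi_{jb}^{i+1,b+1}=0$ if $a=i$. Hence $a=b+1$. The diagonal part of \eqref{eq:cocycle} reads
\begin{equation}\label{eq:diag}
\phi_{jb}^{i+1,i}E_{ii}\equiv\phi_{ij}^{b+1,b}E_{b+1,b+1}\pmod E .
\end{equation}

Suppose that $b+1=i$. The left side of \eqref{eq:diag} vanishes by \eqref{eq:normal}, so $i$ is single. Together with $i\to j\to i-1$, this shows that $i-1,i+1,j,j+1$ are distinct. Thus $\{i+1,j\}$ and $\{i-1,j+1\}$ are two different classes. By Lemma~\ref{lem:H1}, no weight of $H^1(A)$ involves $\alpha_i$. But $\phi$ has weight $\alpha_{i-1}+\alpha_i+\alpha_j\in\Gamma$, a contradiction.

Suppose that $b+1\ne i$. Then $i\to j\to b\to i$, and each of
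\[
\{i+1,j\},\qquad\{j+1,b\},\qquad\{b+1,i\}
\]
consists of two distinct equivalent indices. If these three sets were different, their union would be a triple. This would force $\{i,j,b\}=\{l,l+1\}$ for some $l$, and the cycle would contain the impossible step $l\to l+1$. So two of the sets coincide, which gives $i=j=b$. By Lemma~\ref{lem:trace}, $\phi_{ii}^{i+1,i}=-\tau_1(\phi;x_i,x_i)=0$. This is again a contradiction.

Thus all $\phi_{ij}$ are diagonal. If $\phi_{ij}\notin E$, then $j+1\sim i$, and there are three possibilities.

If $(i,j)$ is nested, there are two pairs and $\phi$ has weight $\alpha_i+\alpha_j$. By Lemma~\ref{lem:H1}, this can lie in $\Gamma$ only if $\alpha_i$ is a weight of $H^1(A)$. That is impossible, as $i\not\sim i+1$.

If $i=j$, then $\phi_{ii}^{ii}=\phi_{ii}^{i+1,i+1}$ by Lemma~\ref{lem:trace}. The class of $i$ has at most three elements. So $\phi_{ii}$ is a multiple of $E_{ii}+E_{i+1,i+1}$ modulo $E$, and $[i,i;\phi_{ii}]$ is a coboundary of type (iii).

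If $i=j+1$, then $j\sim j+2$. Either the class of $i$ has at most two elements, or it is $\{j,j+1,j+2\}$. In the latter case $\phi_{ij}^{jj}=\phi_{ij}^{j+2,j+2}$ by Lemma~\ref{lem:trace}. In both cases $\phi_{ij}$ is a multiple of $E_{ii}$ modulo $E$, and $[i,j;\phi_{ij}]$ is a coboundary of type (ii).
\end{proof}

\subsection{The case $\dim\mathfrak n_s/J=1$}

\begin{proposition}\label{prop:codim}
Let $A=E\oplus J\subseteq\B_s$ with $s-g=1$ and $\dim\mathfrak n_s/J=1$. Then $J$ is spanned by matrix units, $\Ob(A)=0$, and $h^1(A)-h^0(A)$ is independent of $k$.
\end{proposition}

\begin{proof}
We have $J\supseteq\mathfrak n_s^2$, since otherwise $J$ would generate $\mathfrak n_s$. As $s-g=1$, the $E$-bimodules $kE_{i,i+1}$ are pairwise non-isomorphic. Hence $J$ is spanned by all $E_{ab}$ with $a<b$, except for one $E_{p,p+1}$. These matrix units define a partial order on $\{1,\dots,s\}$ in which only $p$ and $p+1$ are incomparable.

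Let $v<u$ be the two equivalent indices. If $\{p,p+1\}$ does not meet the interval $[v,u]$, Lemma~\ref{lem:corner}(2) reduces us to Lemma~\ref{lem:H1} and Proposition~\ref{prop:full}. Otherwise the same reduction lets us assume that $[v,u]\cup\{p,p+1\}=[1,s]$.

If $s=2$, then $A=\mathrm C_2$ and the claim is clear. If $s=3$, then $A$ is conjugate to $\mathrm S_6$ or $\mathrm S_9$. For these algebras $h^i=1$ for all $i$ and $k$ \cite[Table 2]{NT}. Put $x=E_{12}$ for $\mathrm S_6$ and $x=E_{23}$ for $\mathrm S_9$. Let $\xi(a)$ be the coefficient of $x$ in $a$. Then
\[
\xi(ab)=a_{22}\xi(b)+\xi(a)b_{22},\qquad aE_{22}\equiv a_{22}E_{22}\equiv E_{22}a\pmod A .
\]
So $\hat c(a,b)=\xi(a)\xi(b)E_{22}$ lifts a cocycle. We find $\omega(x,y,x)=\xi(y)[x,E_{22}]=\pm\xi(y)x$. Thus $\tau_0(c;x,x)=\pm1$ and $K(A)=0$.

Let $s\ge4$. In the partial order, $v$ is minimal, $u$ is maximal, and some element lies strictly between them. The quiver of $A$ is the Hasse diagram with $u$ and $v$ identified. The ideal $\mathcal I$ is generated by the products $E_{au}E_{vb}$ of two arrows, where $a,b\notin\{u,v\}$, and by at most one further element $\rho$. This is the difference of the two paths joining $p-1$ and $p+2$, if both of these indices exist.

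Let $T$ be the one-dimensional torus which scales the $u$-th basis vector. Every $1$-cochain in \eqref{eq:quiver} has the form
\[
E_{vb}\mapsto\lambda_bE_{ub},\qquad E_{au}\mapsto-\mu_aE_{av},
\]
and is zero on the other arrows. All these cochains have weight $1$. Hence $\Gamma\subseteq\{2,3,\dots\}$.

Let $\phi:\mathcal I\to N$ have weight at least $2$. It kills each $E_{au}E_{vb}$, since a non-zero value would be a multiple of $E_{ab}$ and would give weight $1$. For the same reason it kills $\rho$, unless $(p-1,p+2)=(v,u)$. In that case $s=4$ and $\phi(\rho)=\lambda E_{41}$. But $E_{24}\rho$ lies in the ideal generated by the other relations. So $\lambda E_{21}=0$ in $N$, and $\lambda=0$. Therefore $\phi=0$ and $\Ob_T(A)=0$.

Finally we consider $\ker\delta$. The relation $E_{au}E_{vb}$ imposes $\lambda_b=\mu_a$ if $E_{ab}\notin A$, and nothing otherwise. If at most one end of $\rho$ lies in $\{u,v\}$, then $\rho$ imposes $\lambda_p=\lambda_{p+1}$, or $\mu_p=\mu_{p+1}$, or nothing. In the remaining case it imposes $\lambda_2-\lambda_3=\mu_3-\mu_2$, which follows from $\lambda_2=\mu_3$ and $\lambda_3=\mu_2$. Thus $\ker\delta$ is defined by equalities between coordinates, and its dimension is independent of $k$.
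\end{proof}

\subsection{Subalgebras of small defect}

\begin{theorem}\label{th:defect}
Suppose that $\df(A)\le2$, or that $A_0=\B_a*A'*\B_b$, where $a,b\ge0$ and $A'$ is either an algebra of scalars or a two-dimensional subalgebra of $\M_3$. Then $\Ob(A)=0$, and $\Mold_{n,d}$ is smooth over $\Z$ at $A$.
\end{theorem}

\begin{proof}
If $\df(A)\le2$, then $A_0$ contains $\mathrm D_s$ or is one of the algebras in Propositions~\ref{prop:full} and \ref{prop:codim}. In the other case, $A'$ is conjugate to $\mathrm C_m$, $\mathrm C_2\times\mathrm D_1$ or $\mathrm S_1$. The first two are separable, and their $h^0$ does not depend on $k$. For $\mathrm S_1$ we have $K=0$ by Proposition~\ref{prop:mono}, and $(h^0,h^1)=(4,1)$ by \cite[Table 2]{NT}.

In every case, after conjugation, $A_0$ is spanned by the diagonal idempotents $e_i$ and by matrix units. So \eqref{eq:morita} defines a mold $\mathbf A$ over $\Z$ with $\mathbf A\otimes k$ conjugate to $A$. By Lemmas~\ref{lem:sum} and \ref{lem:corner} and the calculations of this section, all geometric fibers of $\mathbf A$ have $\Ob=0$ and the same value of $h^1-h^0$. Now apply Corollary~\ref{cor:Z}.
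\end{proof}

The bound on the defect is sharp: $\mathrm S_5$ has defect $3$, and it is a singular point by the proof of Proposition~\ref{prop:sing}.

\section{The classification of smooth $\Mold_{n,d}$}

If $A'\subseteq\M_m$ has dimension $\binom{m+1}{2}-t$, then $A'*\M_{n_1}*\dots*\M_{n_q}$ has the dimension \eqref{eq:rem}. Most subalgebras are not of this shape. We first show that their dimensions are.

\subsection{Dimensions of subalgebras}

\begin{proposition}\label{prop:rem}
Let $A\subseteq\M_n(k)$ have dimension $d$. If $\df(A)=0$, then $(0,0)$ is a remainder of $(n,d)$. Otherwise there is a remainder $(m,t)$ with
\[
\df(A)\le t\le\binom{m+1}{2}-1
\]
which has the following properties.
\begin{enumerate}
\item If $t=\binom{m+1}{2}-1$, then $A_0=\B_a*A'*\B_b$ with $A'$ an algebra of scalars.
\item If $(m,t)=(3,4)$ and $\df(A)\ge3$, then $A_0=\B_a*A'*\B_b$ with $A'$ a two-dimensional subalgebra of $\M_3$.
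\end{enumerate}
\end{proposition}

\begin{proof}
Let $v_i$ be the size of the $i$-th class, and put $c_{ij}=\dim e_iA_0e_j$. Since $A_0=E\oplus J\subseteq\B_s$, we have
\[
c_{ij}+c_{ji}\le v_iv_j\quad(i\ne j),\qquad1\le c_{ii}\le\binom{v_i}{2}+1 .
\]
Consider the complete graph on $\{1,\dots,s\}$ with one loop at each vertex. Divide its edges into two sets $F$ and $G$, so that $F$ has $c_{ij}+c_{ji}$ edges between the classes $i\ne j$ and $c_{ii}$ edges inside the class $i$. By the inequalities, we can arrange that, inside each class, $F$ contains a loop and $G$ contains a spanning tree. We have $|G|=\df(A)$.

For a vector $w$ of non-negative integer weights on the vertices, put
\[
|w|=\sum_aw_a,\qquad\varepsilon(w)=\sum_a\binom{w_a}{2}-\sum_{ab\in G}w_aw_b .
\]
Let $\nu_a(w)$ be the sum of the weights of the neighbors of $a$ in $G$, with a loop counted twice. Expanding both sides gives
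\begin{align}
\sum_{ab\in F}w_aw_b&=\binom{|w|+1}{2}+\varepsilon(w),\label{eq:F}\\
-2\varepsilon(w)&=\sum_aw_a(\nu_a(w)-w_a+1).\label{eq:G}
\end{align}
Start with $w_a=m_i$ for $a$ in the $i$-th class. By \eqref{eq:morita}, $|w|=n$ and the left side of \eqref{eq:F} is $d$.

Suppose that $j=w_a-\nu_a(w)>0$ for some $a$. Then $G$ has no loop at $a$. Replace $w_a$ by $\nu_a(w)$. This lowers $|w|$ by $j$ and lowers $\varepsilon(w)$ by $\binom j2$. Repeat this step until $w_a\le\nu_a(w)$ for all $a$. For the final weights, put $m=|w|$ and $t=-\varepsilon(w)$. Then \eqref{eq:rem} holds, with the successive values of $j$ as the $n_i$.

Let $S$ be the set of vertices lying on an edge of $G$. It is a union of classes. The weights on $S$ stay positive at every step, and the final weights outside $S$ are zero. If $G$ is empty, then $m=t=0$. Assume that $G$ is not empty. Then $|S|\ge2$. Since $x(\nu-x+1)\ge\nu$ for $1\le x\le\nu$, equation \eqref{eq:G} gives
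\[
2t\ge\sum_{a\in S}\nu_a(w)\ge2|G| .
\]
Let $A'\subseteq\M_{|S|}$ be the corner of $A_0$ on the indices in $S$. Its dimension is the number of edges of $F$ inside $S$. So \eqref{eq:F} gives
\[
1\le\dim A'\le\binom{m+1}{2}-t .
\]
This proves the bounds on $t$.

If $a\notin S$, then $a$ is single and all edges at $a$ belong to $F$. Hence $A_0$ contains the whole $a$-th row and column of $\B_s$. If such an $a$ separates $S$, then $A'$ contains $E_{bb'}$ for all $b<a<b'$ with $b,b'\in S$, and so $\dim A'\ge|S|$. Consequently, whenever $\dim A'<|S|$, the set $S$ is an interval and $A_0$ has the form $\B_a*A'*\B_b$.

In case (1), $\dim A'=1<|S|$. In case (2), $G$ has at least three edges inside $S$ and $F$ has at least one, so $|S|\ge3$. Since $m=3$, we get $|S|=3$ and all weights on $S$ equal $1$. Thus $\dim A'=2<|S|$.
\end{proof}

\subsection{Components which meet}

\begin{proposition}\label{prop:sing}
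Suppose that $(n,d)$ has a remainder $(m,t)\ne(3,4)$ with $3\le t\le\binom{m+1}{2}-2$. Then two irreducible components of $\Mold_{n,d}\otimes k$ meet.
\end{proposition}

\begin{proof}
Put $d'=\binom{m+1}{2}-t$ and $P=\M_{n_1}*\dots*\M_{n_q}$. Then $m\ge3$ and $2\le d'\le\binom{m+1}{2}-3$. By Lemma~\ref{lem:sum}, the operation $A'\mapsto A'*P$ does not change $H^1$.

If $d'=2$, then $m\ge4$. Take the two families through $k[E_{12}]\subset\M_m$ from the proof of Proposition~\ref{prop:mono}, and apply $*P$. Their general members still have $H^1=0$. They are still not conjugate, since the multiplicities of the composition factors of $V$ differ. So they give two components which meet.

If $3\le d'\le m$, define two families in $\M_m$ by
\begin{align*}
A_1(z)&=\langle I_m,\ E_{im}+zE_{ii}\ \ (1\le i<d')\rangle,\\
A_2(z)&=\langle I_m,\ E_{im}+zE_{i,d'-1}\ \ (1\le i<d')\rangle .
\end{align*}
The displayed generators $y_i$ satisfy $y_iy_j=z\delta_{ij}y_i$ in the first family, and $y_iy_j=z\delta_{j,d'-1}y_i$ in the second. For $z\ne0$, we see that $A_1(z)\cong k^{d'}$ and that $A_2(z)$ is not commutative.

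If $d'>m$, choose integers $0\le l_j<j$ for $4\le j\le m$ with sum $d'-m$. This is possible because $d'-m\le\binom m2-3$. Place the two families for $(m,d')=(3,3)$ in the upper left corner of $\M_m$. Adjoin $E_{jj}$ and $E_{ij}$ for $4\le j\le m$ and $i\le l_j$. The corners are upper triangular, so we obtain two families of algebras of dimension $d'$, again denoted by $A_1(z)$ and $A_2(z)$. For $z\ne0$, the algebra $A_1(z)$ contains a conjugate of $\mathrm D_m$. In both families, the span of the commutators is the direct sum of that of the corner and the span of the adjoined $E_{ij}$ with $i<j$.

In both cases $A_1(0)=A_2(0)$, and for $z\ne0$ we have
\[
H^1(A_1(z))=0,\qquad\dim[A_1(z),A_1(z)]<\dim[A_2(z),A_2(z)] .
\]
These properties persist after applying $*P$. The closure $Z$ of the conjugacy class of $A_1(1)*P$ is a component. It contains the whole first family, because this class is open. The dimension of the span of the commutators is lower semicontinuous, so $A_2(1)*P\notin Z$. Thus the second family lies in another component, which meets $Z$ at $A_1(0)*P$.
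\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th:class}
Conditions {\rm(1)--(4)} of Theorem~\ref{main2} are equivalent.
\end{theorem}

\begin{proof}
Each of (1) and (2) makes $\Mold_{n,d}\otimes k$ smooth, the latter by Theorem~\ref{th:Ob}. So each implies (3). Proposition~\ref{prop:sing} shows that (3) implies (4).

Assume (4), and let $A$ be any geometric point of $\Mold_{n,d}$. If $\df(A)\ge3$, the remainder in Proposition~\ref{prop:rem} has $t\ge3$. By (4), either $t=\binom{m+1}{2}-1$ or $(m,t)=(3,4)$. Thus Theorem~\ref{th:defect} applies to every $A$, and gives (1) and (2).
\end{proof}

\begin{corollary}\label{cor:class}
\leavevmode
\begin{enumerate}
\item $\Mold_{n,d}\otimes k$ is non-empty if and only if $(n,d)$ has a remainder with $t<\binom{m+1}{2}$ or $m=t=0$.
\item $H^2(A)=0$ for all $A\in\Mold_{n,d}(k)$ if and only if $(n,d)$ has no remainder with $1\le t\le\binom{m+1}{2}-2$.
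\item For $n\ge3$, the largest $d$ for which $\Mold_{n,d}$ is not smooth over $\Z$ is $n^2-3n+3$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Necessity is Proposition~\ref{prop:rem}. Conversely, $\B_m$ has subalgebras of every positive dimension up to $\binom{m+1}{2}$. Starting from $\mathrm C_m$, adjoin the $E_{ij}$ with $i<j$ in decreasing order of $j-i$, and then the diagonal units.

(2) If there is no such remainder, then by Proposition~\ref{prop:rem} every $A_0$ is $\B_s$ or $\B_a*\mathrm C_c*\B_b$. Hence $H^2(A)=0$. Conversely, suppose that there is one. If it is as in Proposition~\ref{prop:sing}, there is a singular point, and $H^2\ne0$ there. Otherwise $t=1$, $t=2$ or $(m,t)=(3,4)$. Apply $*P$ to $\mathrm N_2*\B_{m-2}$, $\mathrm N_3*\B_{m-3}$ or $\mathrm S_1$, respectively. The result has $H^2\ne0$ by Lemma~\ref{lem:sum} and \cite[Tables 1 and 2]{NT}.

(3) A remainder as in Proposition~\ref{prop:sing} has $m,t\ge3$. So
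\[
d\le\binom{n+1}{2}+\binom{n-3}{2}-3=n^2-3n+3 ,
\]
and equality is attained with $(m,t)=(3,3)$.
\end{proof}

\subsection{Smoothness at a single point}\label{sec:point}

\begin{corollary}\label{cor:three}
For $n\le3$, $\Mold_{n,d}$ is smooth over $\Z$ at $A$ if and only if $K(A)=0$.
\end{corollary}

\begin{proof}
By \cite[Tables 1 and 2]{NT}, there are eleven conjugacy classes with $H^2\ne0$. We have $K=0$ for $\mathrm S_1$, $\mathrm J_3$ and $\mathrm N_2\times\mathrm D_1$ by Proposition~\ref{prop:mono}. The same holds for $\mathrm N_2$, $\mathrm N_3$, $\mathrm S_{10}=\mathrm N_2*\B_1$ and $\mathrm S_{12}=\B_1*\mathrm N_2$ by Proposition~\ref{prop:full}, and for $\mathrm S_6$ and $\mathrm S_9$ by the proof of Proposition~\ref{prop:codim}. There remain $\mathrm S_5$ and its transpose. They are singular points, since $\mathrm S_5$ is the algebra $A_1(0)$ for $(m,d')=(3,3)$ in Proposition~\ref{prop:sing}.
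\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
Put
\[
\Sigma=(\{1,2\}\times\{1,2\})\cup(\{3,4,5\}\times\{3,4\}).
\]
Let $\mathcal C$ be the scheme over $k$ of points $P_1,\dots,P_6$ and lines $L_1,\dots,L_4$ in $\mathbb P^2$ such that $P_i\in L_j$ for $(i,j)\in\Sigma$ and $P_i\notin L_j$ otherwise. Points, and likewise lines, are allowed to coincide.

Let $V=k^3\oplus\bigoplus_{i=1}^6kp_i\oplus\bigoplus_{j=1}^4kq_j$, and let $E$ be spanned by the eleven projections. For a point of $\mathcal C$, choose maps $u_i:kp_i\to k^3$ with image $P_i$ and $\ell_j:k^3\to kq_j$ with kernel $L_j$. They generate, together with $E$, a subalgebra of dimension $11+10+14=35$. It is a quiver algebra with the ten relations $\ell_ju_i=0$ for $(i,j)\in\Sigma$. So its isomorphism class does not depend on the configuration.

A mold containing $E$ is the direct sum of its blocks, whose ranks are locally constant. It follows that $\mathcal C$ is an open subscheme of the scheme of molds containing $E$. Complete systems of orthogonal idempotents lift along nilpotent ideals. Two lifts in a matrix ring are conjugate by a matrix congruent to the identity. By the infinitesimal criterion,
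\[
\GL_{13}\times\mathcal C\to\Mold_{13,35}\otimes k
\]
is therefore smooth. Thus a configuration is a smooth point of $\mathcal C$ if and only if its algebra is a smooth point of $\Mold_{13,35}\otimes k$.

For these algebras, \eqref{eq:quiver} has the form
\[
0\to\M_3/\mathrm C_3\to k^{20}\stackrel{\delta}{\to}k^{10}\to0 .
\]
The first map is the infinitesimal action on the points and lines. The second is the Jacobian of the incidence equations, so $\ker\delta$ is the tangent space of $\mathcal C$. The quiver has no path of length three. Hence the reduced relative complex vanishes in degrees at least three, for any coefficients. In particular $K=H^2$ by Lemma~\ref{lem:tau}.

Let $\mathcal C_a$ be the scheme of two lines and $a$ points lying on both. Then $\mathcal C$ is open in $\mathcal C_2\times\mathcal C_3\times\mathbb P^2$. Where two of the points are distinct, they determine both lines, and $\mathcal C_a$ is smooth of dimension $a+2$. Where the lines are distinct, they determine all the points, and $\mathcal C_a$ is smooth of dimension $4$. A point of $\mathcal C_2$ with equal points and equal lines lies in the closure of both of these disjoint open sets, so it is singular. Its linearized equations have the form $\xi_i+\eta_j=0$ for $i,j\in\{1,2\}$. They have rank $3$, and the tangent space has dimension $5$.

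Let $A$ come from a general configuration with $L_1=L_2$ and $L_3=L_4$. It is a smooth point of $\mathcal C$, with tangent dimension $4+5+2=11$. Let $A'$ come from a general configuration with $P_1=P_2$, $L_1=L_2$ and $L_3\ne L_4$. It is a singular point, with tangent dimension $5+4+2=11$.

In the first configuration, $P_1,\dots,P_4$ form a projective frame. In the second, so do $P_6$ and the vertices of the triangle $L_1L_3L_4$. Only scalar matrices preserve a frame, so $h^0=0$ in both cases. Hence $h^1=11-8=3$ and $h^2=10-9=1$. Since $h^0=0$, the identity component of the normalizer of each algebra is its group of units. Its maximal torus $E^\times$ acts trivially on \eqref{eq:quiver}. So $\Gamma=\{0\}$ and $\Ob=K=H^2$.
\end{proof}

\section{Appendix: Results for $n\le8$}

Table~\ref{table} lists all $d$ for which $\Mold_{n,d}$ is non-empty. It follows from Theorem~\ref{main2} and Corollary~\ref{cor:class} by recursion on $n$. Indeed, for $m<n$, the pair $(m,t)$ is a remainder of $(n,d)$ if and only if it is a remainder of $(j,\,d-n(n-j))$ for some $0\le j<n$.

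\begin{table}[ht]
\caption{Smoothness of $\Mold_{n,d}$ over $\Z$}\label{table}
\small
\begin{tabular}{|c|l|l|l|}\hline
$n$ & singular & smooth, $H^2\ne0$ somewhere & smooth, $H^2=0$ everywhere\\\hline
2 & none & 2 & 1, 3, 4\\
3 & 3 & 2, 4, 5 & 1, 6, 7, 9\\
4 & 2--7 & 8--10 & 1, 11--13, 16\\
5 & 2--13 & 14, 15, 17 & 1, 16, 18, 19, 21, 25\\
6 & 2--19, 21 & 20, 22, 23, 26 & 1, 24, 25, 27, 28, 31, 36\\
7 & 2--28, 31 & 29, 30, 32, 33, 37 & 1, 34--36, 38, 39, 43, 49\\
8 & 2--39, 43 & 40--42, 44, 45, 50 & 1, 46--49, 51, 52, 57, 64\\\hline
\end{tabular}
\end{table}

\end{document}
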